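\documentclass[12pt,a4paper,reqno]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[british]{babel}
\usepackage{amssymb}
\usepackage[margin=22mm]{geometry}

\newcommand{\ms}{\mathfrak s}
\newcommand{\Det}{\textup{Det}}
\newcommand{\Indet}{\textup{Indet}}
\newcommand{\PL}{\mathcal P_\Lambda}
\newcommand{\supp}{\operatorname{supp}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\begin{document}
\title{Rigidity of Stieltjes moment sequences on arbitrary sets of indices}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Moment problems $\cdot$ Determinacy $\cdot$ M\"untz systems}
\subjclass[2020]{44A60 $\cdot$ 30E05 $\cdot$ 41A30}

\begin{abstract}
We study the sets of indices, finite or infinite, on which a Stieltjes moment sequence can be
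changed without ceasing to be a moment sequence. Whether a change is possible depends only on
the counting function of the set, and we determine exactly when rigidity on one set implies
rigidity on another. In particular, each determinate sequence has a critical density: no change
is possible below it, and a change is always possible above it. These facts follow from a
determinacy theory for the moment problem with gaps, valid for every measure on the half-line.
Such a problem is determinate as soon as it fixes a single missing moment, and otherwise all its
data can be varied. The main tool is the theorem that an incomplete M\"untz system with separated
exponents is minimal, whatever the measure.
\end{abstract}
\maketitle

\section{Brief introduction}

It is often impossible to change some entries of a moment sequence and keep the others.
Dyachenko~\cite{Dy} studied changes of finitely many entries. He showed that they are governed
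by the index of determinacy, and that all small changes are allowed exactly for indeterminate
sequences. The determinate sequences met in practice, however, usually have infinite index, and
then no finite change beyond the zeroth entry is possible. For these the question is how many
entries have to be released, and whether it matters which ones. This amounts to asking which
parts of a moment sequence determine the measure.

Moment problems with gaps go back to Boas~\cite{Bo}, and sharp growth conditions for uniqueness
come from the work of Fuchs~\cite{Fu1,Fu2} and Malliavin~\cite{Ma}. Growth conditions cannot
decide the question for an individual measure. Without gaps, that is done by the theory of
Hamburger and M.~Riesz. This theory relies on Hankel forms and on the division of polynomials
by linear factors, and both tools are lost when infinitely many moments are missing.

We first extend the basic alternative of that theory to arbitrary gaps and arbitrary measures on
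the half-line. We then compare different sets of gaps, and the answer is exact:
\emph{the moments of orders~$\lambda_n$ determine every measure that is determined by the
moments of orders~$\lambda_n'$ if and only if~$\lambda_n\le\lambda'_n$ for all large~$n$.}
As a consequence, each determinate sequence has a critical density of entries that can be
changed. We compute it for distributions on the integers with exponential or faster decay, where
it cannot be read off the growth of the moments.

\section{Definitions and basic facts}

Let~$\mathcal M$ be the set of positive measures~$\mu$ on~$[0,\infty)$ for which
\[
s_\gamma(\mu)=\int x^\gamma\,d\mu(x)<\infty\quad\text{for all }\gamma\ge0 .
\]
Stieltjes moment sequences are the sequences~$\ms=(s_n(\mu))_{n=0}^\infty$
with~$\mu\in\mathcal M$. We write~$\ms\in\Det_S$ if~$\ms$ determines~$\mu$.
Throughout,~$\Lambda=(\lambda_n)_{n=0}^\infty$ and~$\Lambda'=(\lambda'_n)_{n=0}^\infty$ denote
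real sequences subject to the conditions
\[
0=\lambda_0<\lambda_1<\cdots,\qquad \inf_n(\lambda_{n+1}-\lambda_n)>0 .
\]
The numbers~$s_{\lambda_n}(\mu)$ are the \emph{$\Lambda$-moments} of~$\mu$. The convex set of all
measures in~$\mathcal M$ that share them is denoted by~$V_\Lambda(\mu)$. We
write~$\mu\in\Det_\Lambda$ if~$V_\Lambda(\mu)=\{\mu\}$, and~$\mu\in\Indet_\Lambda$ otherwise.
Let~$\PL$ be the space of finite real sums~$p(x)=\sum a_n(p)x^{\lambda_n}$, and put
\[
|p|_r=\sum_n|a_n(p)|\,r^{\lambda_n}\ \ge\ \max_{[0,r]}|p|,
\qquad
S=\sum_{n=1}^\infty\frac1{\lambda_n}\le\infty .
\]

We use two classical facts about powers. The first is \emph{Descartes'
rule}~\cite[\S3.2]{BE1}: a nonzero real combination of~$N+1$ distinct powers has at most~$N$
zeros in~$(0,\infty)$, counted with multiplicities. If it has exactly~$N$, then its coefficients
are nonzero and alternate in sign. In particular,~$N$ powers solve any Hermite interpolation
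problem with~$N$ conditions in~$(0,\infty)$, and do so uniquely. The second is
\emph{Harish-Chandra's formula}~\cite{HC,IZ}: for~$u,t\in\mathbb C^N$,
\begin{equation}\label{eq:HC}
\det\big(e^{u_it_j}\big)_{i,j=1}^N
=c_N\prod_{i<j}(u_j-u_i)(t_j-t_i)\int_{U(N)}\exp\Big(\sum_{i,j}u_it_j|U_{ij}|^2\Big)\,dU,
\end{equation}
where~$c_N>0$ and~$dU$ is the Haar measure on the unitary group.

For~$\mu\in\mathcal M$ and a positive~$\gamma\notin\Lambda$, define
\[
\omega^\pm_\Lambda(\gamma)=\inf\Big\{\int f\,d\mu:\ f\in\pm x^\gamma+\PL,\ f\ge0
\text{ on }[0,\infty)\Big\},
\qquad \omega_\Lambda=\omega^+_\Lambda+\omega^-_\Lambda .
\]
Thus~$\omega_\Lambda(\gamma)$ is the infimum of~$\int(q-p)\,d\mu$ over~$p,q\in\PL$
with~$p\le x^\gamma\le q$. It depends on the $\Lambda$-moments only. The next fact is standard.

\begin{lemma}\label{lm:range}
The values~$s_\gamma(\nu)$, $\nu\in V_\Lambda(\mu)$, fill a closed interval of
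length~$\omega_\Lambda(\gamma)$.
\end{lemma}
\begin{proof}
The functional~$p+cx^\gamma\mapsto\int p\,d\mu+ct$ is nonnegative on nonnegative functions
exactly when~$-\omega^+_\Lambda(\gamma)\le t-s_\gamma(\mu)\le\omega^-_\Lambda(\gamma)$.
The space~$\PL+\mathbb Rx^\gamma$ is adapted: it contains the constants, it is spanned by
nonnegative functions, and each of its elements is negligible at infinity against a nonnegative
one. By Choquet's theorem~\cite[Ch.~1]{Sch}, the positive functionals on such a space are
exactly the integrals with respect to positive measures.
\end{proof}

For the solvability of moment problems with gaps we refer to~\cite{dD}. Here we deal only with
uniqueness.

\section{Rigid and nonrigid sets of indices}

By an \emph{index set} we mean a nonempty set~$A$ of positive integers that omits infinitely many
of them. The index~$0$ is left out, since the zeroth entry can always be increased.
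Put~$N_A(t)=\#(A\cap[0,t])$. The upper and lower densities of~$A$ are the upper and lower limits
of~$N_A(t)/t$ as~$t\to\infty$. A Stieltjes moment sequence is \emph{rigid on}~$A$ if no other
Stieltjes moment sequence agrees with it outside~$A$.

\begin{theorem}\label{th:rigid}
Let~$A$ and~$A'$ be index sets.
\begin{enumerate}
\item[(i)] Suppose that a Stieltjes moment sequence~$\ms$ is not rigid on~$A$, and
let~$k_1,\dots,k_N\in A$ be distinct. As~$\ms^*$ runs over the Stieltjes moment sequences that
agree with~$\ms$ outside~$A$, the vectors~$(s^*_{k_1},\dots,s^*_{k_N})$ cover an open ball
in~$\mathbb R^N$.
\item[(ii)] Every Stieltjes moment sequence that is rigid on~$A'$ is rigid on~$A$ if and only
if~$N_A(t)\le N_{A'}(t)$ for all large~$t$.
\item[(iii)] Let~$\ms\in\Det_S$ have the measure~$\mu$, and put
\[
\delta(\ms)=1-\frac1{\theta_*}\in[0,1],\qquad
\theta_*=\sup\big\{\theta\ge1:\ (s_{\theta n}(\mu))_{n=0}^\infty\in\Det_S\big\}.
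\]
Then~$\ms$ is rigid on every index set of upper density less than~$\delta(\ms)$, and on no index
set of lower density greater than~$\delta(\ms)$.
\end{enumerate}
\end{theorem}

We call~$\delta(\ms)$ the \emph{critical density}. No regularity of~$A$ or of~$\mu$ is assumed.
Part~(iii) reduces the computation of~$\delta(\ms)$ to moment problems without gaps. For example,
the conditions of Carleman and Krein give~$\delta=1-a/2$ for~$s_n=\Gamma(an+1)$, $0<a\le2$, in
agreement with~\cite{Fu1}. Discrete measures behave differently.

\begin{theorem}\label{th:lattice}
Let~$\ms$ be the moment sequence of the measure with masses~$\alpha_j$ at the
points~$j=0,1,2,\dots$, where~$-j^{-1}\log\alpha_j\to c\in(0,\infty]$. Then
\[
\delta(\ms)=\frac12+\frac1\pi\arctan\frac c{2\pi}.
\]
\end{theorem}

Thus the Bell numbers, which are the moments of a Poisson law, are rigid on every index set of
upper density less than~$1$. The ordered Bell numbers~$\sum_j j^n2^{-j-1}$ have the critical
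density~$0.534\ldots$, whereas the asymptotically equal
moments~$\frac12\,n!\,(\log2)^{-n-1}$ have the critical density~$\frac12$.

\begin{remark}
Theorem~\ref{th:rigid} carries over to symmetric Hamburger sequences and sets of even indices by
the substitution~$x\mapsto x^2$. It does not hold as stated for general sets on the whole line.
For instance, let~$A$ consist of~$2$ and all odd numbers. The odd Gaussian moments can be
changed by folding the measure onto a half-line, but the second moment is fixed by the other
even ones. So the analogue of~(i) fails. We do not treat the general Hamburger problem with gaps.
\end{remark}

\section{The moment problem with gaps}

The results of the previous section follow from stronger ones, in which the exponents need not
be integers.

\begin{theorem}\label{th:alt}
For every~$\mu\in\mathcal M$ the following conditions are equivalent.
\begin{enumerate}
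\item[(a)] $\mu\in\Indet_\Lambda$.
\item[(b)] There are~$r,\varepsilon>0$ such that, whenever~$|\xi_n|\le\varepsilon r^{\lambda_n}$
for all~$n$, the numbers~$s_{\lambda_n}(\mu)+\xi_n$ are the $\Lambda$-moments of a measure
in~$\Indet_\Lambda$.
\item[(c)] For some~$k\ge1$, the moment of order~$\lambda_k$ can be both increased and
decreased while all other $\Lambda$-moments stay fixed.
\item[(d)] For all distinct positive~$\gamma_1,\dots,\gamma_N\notin\Lambda$, the
vectors~$(s_{\gamma_1}(\nu),\dots,s_{\gamma_N}(\nu))$, $\nu\in V_\Lambda(\mu)$, cover an open
ball in~$\mathbb R^N$.
\item[(e)] $\omega_\Lambda(\gamma)>0$ for some, or equivalently for every,
positive~$\gamma\notin\Lambda$.
\end{enumerate}
If they hold, then there is~$R\in(0,\infty]$, infinite when~$S=\infty$, with the following
properties. All measures in~$V_\Lambda(\mu)$ coincide on~$[R,\infty)$, each point of~$[0,R)$ is
an atom of one of them, and any~$r\in(0,R)$ may be taken in~\textup{(b)}.
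\end{theorem}

For~$\lambda_n=n$ and changes of finitely many entries, the equivalence of (a), (b) and~(c) is
the Stieltjes case of the two theorems in~\cite[\S4]{Dy}. Condition~(e) is a criterion in terms
of the given moments alone, and it takes the place of Hamburger's criterion.

\begin{theorem}\label{th:comp}
The inclusion~$\Det_{\Lambda'}\subset\Det_\Lambda$ holds if and only
if~$\lambda_n\le\lambda'_n$ for all sufficiently large~$n$.
\end{theorem}

So no averaged quantity, such as the sums~$\sum_{\lambda_n\le t}1/\lambda_n$ in the theorems of
Fuchs and Malliavin taken up to a bounded error, can describe determinacy for all measures. On
the other hand, every classical test now applies to problems with gaps. For instance, Krein's
condition shows that~$w(x)\,dx\in\mathcal M$ belongs to~$\Indet_\Lambda$ provided
that~$\lambda_n\ge\theta n$ for large~$n$ and
$\int_0^\infty x^{\theta/2-1}(1+x^\theta)^{-1}\log w(x)\,dx>-\infty$.

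Both theorems rest on the following estimate.

\begin{theorem}\label{th:est}
Let~$\sigma\ne0$ be a real measure with~$|\sigma|\in\mathcal M$ that annihilates~$\PL$, and
let~$R=\sup\supp\sigma$. Then~$R>0$, and for each~$r\in(0,R)$ there is a constant~$C$ such that
\begin{equation}\label{eq:est}
|p|_r\le C\int|p|\,d|\sigma|\qquad\text{for all }p\in\PL .
\end{equation}
If~$S=\infty$, then~$R=\infty$.
\end{theorem}

\begin{corollary}\label{cr:closure}
Let~$\mu\in\mathcal M$ and~$1\le q<\infty$. If~$\PL$ is not dense in~$L_q(\mu)$, then each
power~$x^{\lambda_k}$ lies outside the closed span of the others. Moreover, there
is~$R\in(0,\infty]$, infinite when~$S=\infty$, with the following properties. Each function in
the closure of~$\PL$ equals a convergent series~$\sum a_nx^{\lambda_n}$ $\mu$-almost everywhere
on~$[0,R)$, and the closure contains every function in~$L_q(\mu)$ that vanishes on~$[0,R)$.
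\end{corollary}

For~$\lambda_n=n$ this is the classical alternative of M.~Riesz and Mergelyan. On an interval it
is the Clarkson--Erd\H os--Schwartz theorem, which Borwein and Erd\'elyi~\cite{BE2} extended to
sets of positive measure. Mao and Wu~\cite[Prop.~3.1]{MW} recently proved the analogue for the
uniform norm on any compact set, without a separation condition. They also cite a preprint on
compactly supported measures, which we have not seen. The classical moment problem belongs to the
other case, where~$S=\infty$ and the support is unbounded. There the results with gaps known to
us require a regular, typically logarithmically convex, weight; see~\cite{Ma,AB,Zi}.

\section{Proofs of Theorems~\ref{th:est} and~\ref{th:alt}}

The next lemma is our substitute for division by linear factors. Its proof combines~\eqref{eq:HC}
with A.~A.~Markov's observation that the nodes of best $L_1$-approximation do not depend on the
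approximated function, see~\cite{KN}.

\begin{lemma}\label{lm:convex}
Let~$m\in\mathcal M$ have infinite support and no atom at the origin.
Let~$\gamma_1,\dots,\gamma_n\ge0$ be distinct, and put~$b(z)=\prod(z-\gamma_i)$.
For~$\Re z\ge0$, let~$d(z)$ be the distance in the complex space~$L_1(m)$ from~$x^z$ to the
span~$E$ of the powers~$x^{\gamma_i}$. Then~$G=d/|b|$ satisfies
\begin{equation}\label{eq:convex}
G(z)\le G(\Re z),\qquad
G(\beta)^{\gamma-\alpha}\le G(\alpha)^{\gamma-\beta}\,G(\gamma)^{\beta-\alpha}
\quad(0\le\alpha<\beta<\gamma),
\end{equation}
provided that~$\Re z,\alpha,\beta,\gamma$ are not zeros of~$b$.
\end{lemma}

\begin{proof}
Assume first that~$m$ has a positive density on~$(0,\infty)$. Fix a further
exponent~$\gamma_0\ge0$, and let~$\chi$ be the sign of the error of a best real approximation
to~$x^{\gamma_0}$ from~$E$. The error has at most~$n$ zeros. Differentiating its norm, we
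get~$\int v\chi\,dm=0$ for all~$v\in E$. If~$\chi$ had only~$k<n$ sign changes, then a
combination~$v$ of~$k+1$ of our powers would change sign at exactly the same points, and this
integral would not vanish. So~$\chi$ changes sign at exactly~$n$ points~$x_1,\dots,x_n$.

Let~$e_z$ be the element of~$x^z+E$ that vanishes at these points. Then~$e_z(x)$ is the quotient
of two determinants: that with the exponents~$\gamma_1,\dots,\gamma_n,z$ and the
points~$x_1,\dots,x_n,x$, and that with the last exponent and the last point omitted. Applying
\eqref{eq:HC} to both gives
\[
e_z(x)=b(z)\prod_{i=1}^n\log\frac x{x_i}\;\int e^{zu}\,d\pi_x(u),
\]
where~$\pi_x$ is a positive measure with compact support in~$\mathbb R$, independent of~$z$.
For real~$\gamma\ge0$ the product~$e_\gamma\chi$ therefore has constant sign. Hence, for
all~$v\in E$,
\[
\|e_\gamma\|=\Big|\int e_\gamma\chi\,dm\Big|=\Big|\int(x^\gamma-v)\chi\,dm\Big|
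\le\|x^\gamma-v\| .
\]
It follows that
\[
G(\gamma)=\frac{\|e_\gamma\|}{|b(\gamma)|}
=\int\prod_{i=1}^n\Big|\log\frac x{x_i}\Big|\int e^{\gamma u}\,d\pi_x(u)\,dm(x).
\]
This function is logarithmically convex by H\"older's inequality. The same formula for~$e_z$
gives~$G(z)\le\|e_z\|/|b(z)|\le G(\Re z)$.

In general, let~$m_k$ be the image of the product of~$m$ and the standard Gaussian measure
under~$(x,\xi)\mapsto xe^{\xi/k}$. These measures have positive densities. On the
finite-dimensional space~$E+\mathbb Cx^z$, the norms of~$L_1(m_k)$ converge to the seminorm
of~$L_1(m)$ pointwise, and hence locally uniformly. The limit is a norm on~$E$, because the
support of~$m$ is infinite. So the distances converge, and~\eqref{eq:convex} passes to the limit.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:est}]
Since~$\sigma$ annihilates the constants, its restriction to~$(0,\infty)$ is nonzero,
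so~$R>0$. Let~$m$ be the total variation of this restriction. We may assume that~$m$ has unit
mass. The function
\[
F(z)=\int_{(0,\infty)}x^z\,d\sigma(x)
\]
is analytic for~$\Re z>0$, continuous for~$\Re z\ge0$, and not identically zero. It vanishes
at~$\lambda_1,\lambda_2,\dots$, so~$m$ has infinite support by Descartes' rule.

Let~$d(z)$ be the distance in~$L_1(m)$ from~$x^z$ to the span of the~$x^{\lambda_n}$
with~$n\ge1$. For~$k\ge1$, let~$d_k(z)$ be the same distance with~$x^{\lambda_k}$ omitted.
Then~$|F|\le d\le d_k$. Put
\[
B(z)=\prod_{n=1}^\infty\Big(1-\frac z{\lambda_n}\Big)e^{z/\lambda_n},\qquad
B_k(z)=\frac{B(z)}{1-z/\lambda_k},\qquad G=\frac d{|B|},\qquad G_k=\frac{d_k}{|B_k|}.
\]
Factors of the form~$Ce^{c\Re z}$ do not affect~\eqref{eq:convex}. Applying
Lemma~\ref{lm:convex} to finitely many exponents and passing to the limit, we see that~$G$
and~$G_k$ satisfy~\eqref{eq:convex} off the zeros of~$B$ and~$B_k$, respectively.
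Since~$G(0)\le1$ and~$G_k(0)\le1$, the case~$\alpha=0$ shows that~$G(\gamma)^{1/\gamma}$
and~$G_k(\gamma)^{1/\gamma}$ are nondecreasing for~$\gamma>0$.

There are arbitrarily small~$\beta>0$ with~$F(\beta)\ne0$, and hence with~$G(\beta)>0$.
By~\eqref{eq:convex},~$G$ is then positive wherever it is defined on~$[0,\infty)$. In particular,
\[
d(0)>0\qquad\text{and}\qquad L=\lim_{\gamma\to\infty}G(\gamma)^{1/\gamma}\in(0,\infty].
\]
Let~$2h=\inf(\lambda_{n+1}-\lambda_n)$, $\beta_k=\lambda_k-h$ and~$D_k=d_k(\lambda_k)$.
From~$d_k\ge d$ we get~$G_k(\beta_k)\ge(h/\lambda_k)G(\beta_k)$. The monotonicity
of~$G_k(\gamma)^{1/\gamma}$ now yields
\begin{equation}\label{eq:Dk}
D_k^{1/\lambda_k}\ge|B_k(\lambda_k)|^{1/\lambda_k}\,(h/\lambda_k)^{1/\beta_k}\,
G(\beta_k)^{1/\beta_k}>0 .
\end{equation}

Let us estimate the first factor. Write~$\lambda=\lambda_k$, and let~$N$ be the number of
exponents other than~$\lambda$ in~$(\lambda/2,2\lambda)$. The $j$th nearest of them is at least
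at distance~$jh$ from~$\lambda$. Treat separately the exponents below, inside and above this
interval, using~$\log(1-u)+u\ge-u^2$ for~$0\le u\le\frac12$ in the last case. This gives
\[
\frac{\log|B_k(\lambda)|}\lambda\ \ge\ \sum_{0<\lambda_n\le\lambda/2}\frac1{\lambda_n}
+\frac N\lambda\log\frac{Nh}{2e\lambda}-\sum_{\lambda_n\ge2\lambda}\frac\lambda{\lambda_n^2},
\]
where the middle term is zero if~$N=0$. The last two terms are bounded, since the exponents are
separated. If~$S<\infty$, they tend to zero, because both~$N/\lambda$ and the last sum are at
most~$2\sum_{\lambda_n>\lambda/2}1/\lambda_n$. In either case~\eqref{eq:Dk} gives
\begin{equation}\label{eq:liminf}
\liminf_{k\to\infty}D_k^{1/\lambda_k}\ge Le^S .
\end{equation}

Next we show that~$R\le Le^S$. We may assume that~$L$ and~$S$ are finite.
Then~$G(\gamma)\le L^\gamma$, and the first inequality in~\eqref{eq:convex} implies
\[
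|F(z)|\le|B(z)|\,L^{\Re z}\le(Le^S)^{\Re z}\prod_{n=1}^\infty\Big(1+\frac{|z|}{\lambda_n}\Big)
=(Le^S)^{\Re z}e^{o(|z|)} .
\]
By continuity this holds throughout the right half-plane. The function~$F(z)(Le^S)^{-z}$ is
bounded on the imaginary axis, so it is bounded in the half-plane by the
Phragm\'en--Lindel\"of principle. The Paley--Wiener theorem in the variable~$\log x$ shows
that~$\sigma$ vanishes on~$(Le^S,\infty)$.

Finally, let~$p\in\PL$, and let~$\|\cdot\|$ be the norm of~$L_1(m)$. By the definition of the
distances,
\[
|a_0(p)|\le\frac{\|p\|}{d(0)},\qquad
|a_k(p)|\le\frac{\|p-a_0(p)\|}{D_k}\le\Big(1+\frac1{d(0)}\Big)\frac{\|p\|}{D_k}\quad(k\ge1).
\]
Since~$\lambda_k\ge2hk$, the series~$\sum r^{\lambda_k}/D_k$ converges for~$r<Le^S$
by~\eqref{eq:liminf}. This proves~\eqref{eq:est}. If~$S=\infty$, then~\eqref{eq:est} holds for
all~$r$, and the choice~$p=x^{\lambda_n}$ with~$n\to\infty$ shows that~$R=\infty$.
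\end{proof}

Note that a measure~$\sigma$ on~$[0,R]$, $0<R<\infty$, which annihilates~$\PL$ has no atom
at~$R$. Indeed,~$\int(x/R)^{\lambda_n}d\sigma$ tends to~$\sigma(\{R\})$.

\begin{proof}[Proof of Corollary~\ref{cr:closure}]
Let~$R$ be the supremum of the supports of all measures~$f\,d\mu$ that annihilate~$\PL$,
where~$f$ belongs to the dual of~$L_q(\mu)$. Theorem~\ref{th:est} and H\"older's inequality
give~$|p|_r\le C_r\|p\|_{L_q(\mu)}$ for all~$r<R$. This proves the minimality and the series
representation. All the measures~$f\,d\mu$ vanish on~$[R,\infty)$, so the last assertion follows
from the Hahn--Banach theorem.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:alt}]
Write~$V=V_\Lambda(\mu)$. Suppose for a moment that some~$\nu\in V$ and~$r>0$ satisfy
\begin{equation}\label{eq:nu}
|p|_r\le C\int|p|\,d\nu\qquad\text{for all }p\in\PL,
\end{equation}
and put~$\varepsilon=1/(2C)$. By the Hahn--Banach theorem, each linear functional~$\ell$
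on~$\PL$ with~$|\ell(p)|\le\varepsilon|p|_r$ has the form~$\ell(p)=\int pf\,d\nu$
with~$|f|\le\frac12$. Let~$\tau$ be a positive measure on~$[0,r]$ of mass at most~$\varepsilon$.
The choice~$\ell(p)=-\int p\,d\tau$ shows that
\begin{equation}\label{eq:tau}
(1+f)\nu+\tau\in V\quad\text{for some $f$ with }|f|\le\tfrac12 .
\end{equation}
In particular, each point of~$[0,r]$ is an atom of some measure in~$V$.

Assume~(a). Let~$R$ be the supremum of the supports of all differences~$\nu_1-\nu_2$
with~$\nu_1,\nu_2\in V$. Then~$R>0$, and~$R=\infty$ if~$S=\infty$. All measures in~$V$ coincide
on~$[R,\infty)$. Given~$r\in(0,R)$, choose a difference whose support reaches beyond~$r$, and
put~$\nu=\frac12(\nu_1+\nu_2)$. Since~$|\nu_1-\nu_2|\le2\nu$, Theorem~\ref{th:est}
gives~\eqref{eq:nu}. This proves the assertion on atoms.

(a)$\Rightarrow$(b). Take~$\ell(p)=\sum\xi_na_n(p)$. The measure~$(1+f)\nu$ has the required
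$\Lambda$-moments. It belongs to~$\Indet_\Lambda$, since it stays positive after
adding~$\frac14(\nu_1-\nu_2)$.

(b)$\Rightarrow$(c) is obvious.

(c)$\Rightarrow$(a). By convexity, there are~$\eta>0$ and~$\nu_\pm\in\mathcal M$ whose moments
of order~$\lambda_k$ are~$s_{\lambda_k}(\mu)\pm\eta$, while their other $\Lambda$-moments are
those of~$\mu$. Put~$\nu=\frac12(\nu_++\nu_-)\in V$ and~$\sigma=\nu_+-\nu_-$.
From~$\int p\,d\sigma=2\eta a_k(p)$ we get~$|a_k(p)|\le\eta^{-1}\int|p|\,d\nu$. Now apply
Theorem~\ref{th:est}, with the exponents~$\Lambda\setminus\{\lambda_k\}$, to~$\sigma$
and~$p-a_k(p)x^{\lambda_k}$. Together the two estimates give~\eqref{eq:nu} for some~$r>0$. So
each point of~$[0,r]$ is an atom of a measure in~$V$, and~$V$ cannot consist of a single measure.

(a)$\Rightarrow$(d). The set in question is convex. If it has no interior points, then some
nonzero combination~$u=\sum c_ix^{\gamma_i}$ has the same integral against all measures in~$V$.
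Let~$\nu^*$ be the measure~\eqref{eq:tau}, where~$\tau$ is a small positive multiple of the
Lebesgue measure on~$[0,r]$. If~$|\varphi|\le1$ and~$\varphi\,d\nu^*$ annihilates~$\PL$,
then~$(1+\varphi)\nu^*\in V$, and so~$\int u\varphi\,d\nu^*=0$. Therefore~$u$ is the limit
in~$L_1(\nu^*)$ of some~$p_j\in\PL$. Since~$\nu^*\ge\frac12\nu+\tau$,
inequality~\eqref{eq:nu} shows that~$(p_j)$ is a Cauchy sequence in the norm~$|\cdot|_r$, and that
\[
\sum_i c_ix^{\gamma_i}-\sum_n a_nx^{\lambda_n}=0\quad\text{on }[0,r],
\qquad\text{where }\sum_n|a_n|r^{\lambda_n}<\infty .
\]
All exponents here are distinct, and the lowest nonzero term dominates as~$x\to0$. This is a
contradiction.

By Lemma~\ref{lm:range}, condition~(d) implies that~$\omega_\Lambda(\gamma)>0$ for every
positive~$\gamma\notin\Lambda$, and this inequality for a single~$\gamma$ implies~(a).
\end{proof}

\section{Proofs of Theorems~\ref{th:comp}, \ref{th:rigid} and~\ref{th:lattice}}

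The next lemma is a one-sided version of the improvement theorem of Smith~\cite{Sm}; see
also~\cite{BCS}. The replacement step in its proof is the sign-counting argument behind that
theorem.

\begin{lemma}\label{lm:closer}
Let~$\gamma>0$, and suppose that for each~$n$ either~$\gamma<\lambda_n\le\lambda'_n$
or~$\lambda'_n\le\lambda_n<\gamma$. Then~$\omega_\Lambda(\gamma)\le\omega_{\Lambda'}(\gamma)$
for every~$\mu\in\mathcal M$.
\end{lemma}

\begin{proof}
Fix a sign~$\pm$ and a nonnegative function~$f_0=\pm x^\gamma+\sum_{n\le N}a_nx^{\lambda'_n}$.
Let~$K$ be the closed convex set of all nonnegative functions of this form with the same~$N$.
Put~$d\mu_\eta=d\mu+\eta e^{-x}dx$, where~$\eta>0$. On~$K$ the integral against~$\mu_\eta$
coincides with a norm. Its minimum points therefore form a nonempty compact face of~$K$, and one
of them, say~$f$, is an extreme point of~$K$.

Let~$J$ be the set of those~$n$ for which~$\lambda'_n$ lies between the least and the greatest
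exponents occurring in~$f$, inclusive. Suppose that~$f$ has fewer than~$|J|$ zeros
in~$(0,\infty)$, counted with multiplicities. Then a nonzero combination~$v$ of the
powers~$x^{\lambda'_n}$, $n\in J$, vanishes at all of them to at least the same order. The
ratio~$v/f$ is bounded, so both~$f+tv$ and~$f-tv$ lie in~$K$ for small~$t$. This contradicts the
choice of~$f$. Hence~$f$ has exactly~$|J|$ zeros, all of even multiplicity.

We now replace~$\lambda'_n$ by~$\lambda_n$ for~$n\in J$, one exponent at a time. Starting with
those nearest to~$\gamma$ keeps the exponents distinct. Consider one step, in which~$\lambda'$ is
replaced by~$\lambda\ne\lambda'$. Let~$\tilde f$ be the combination of the new powers that has
the same zeros as~$f$ and the same coefficient at~$x^\gamma$. Each of the three
functions~$f$, $\tilde f$ and~$f-\tilde f$ is a nonzero combination of~$|J|+1$ powers with
these~$|J|$ zeros. By Descartes' rule, each has constant sign and alternating coefficients.

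The functions~$f$ and~$\tilde f$ share the coefficient at~$x^\gamma$. They have equally many
exponents above~$\gamma$, because~$\lambda$ and~$\lambda'$ lie on the same side of~$\gamma$.
The functions~$f$ and~$f-\tilde f$ share the coefficient at~$x^{\lambda'}$. They have equally
many exponents above~$\lambda'$, because~$\gamma$ and~$\lambda$ lie on the same side
of~$\lambda'$. So all three leading coefficients are positive, and~$0\le\tilde f\le f$.

After the last step we have~$g\in\pm x^\gamma+\PL$ with~$0\le g\le f$. Thus
\[
\omega^\pm_\Lambda(\gamma)\le\int g\,d\mu\le\int f\,d\mu_\eta\le\int f_0\,d\mu_\eta .
\]
It remains to let~$\eta\to0$ and to take the infimum over~$f_0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:comp}, sufficiency]
Let~$\lambda_n\le\lambda'_n$ for~$n>N$, where~$N\ge1$, and let~$\mu\in\Det_{\Lambda'}$.
Choose~$\eta>0$ with~$N\eta<\min\{\lambda_1,\lambda'_1\}$, and put
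\[
\Lambda''=(0,\eta,2\eta,\dots,N\eta,\lambda_{N+1},\lambda_{N+2},\dots).
\]
Lemma~\ref{lm:closer} gives~$\omega_{\Lambda''}(\eta/2)\le\omega_{\Lambda'}(\eta/2)=0$.
By Theorem~\ref{th:alt}, the function~$\omega_{\Lambda''}$ then also vanishes at
any~$\gamma\in(\lambda_N,\lambda_{N+1})$. At this point Lemma~\ref{lm:closer}
gives~$\omega_\Lambda(\gamma)\le\omega_{\Lambda''}(\gamma)=0$. Hence~$\mu\in\Det_\Lambda$, again
by Theorem~\ref{th:alt}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:comp}, necessity]
Suppose that~$\lambda'_n<\lambda_n$ for infinitely many~$n$. Infinitely many of these indices
have the same parity; call them \emph{marked}. Let~$n$ run over all nonnegative integers of this
parity. We shall construct measures~$\mu_n$ and~$\nu_n$ with equal moments of
orders~$\lambda_0,\dots,\lambda_{n-1}$. The measure~$\mu_n$ will consist
of~$\lfloor n/2\rfloor$ atoms in~$(0,\infty)$ and, for odd~$n$, of a unit atom at the origin. The
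measure~$\nu_n$ will consist of finitely many atoms and a density~$w_n\ge\frac12$ on~$[1,2]$.

Fix a metric for the weak convergence of finite measures. For any such~$\mu_n$ with~$n\ge1$,
there is~$\varepsilon_n>0$ with the following property:
\begin{itemize}
\item[$(*)$] every positive measure whose moments of orders~$\lambda'_0,\dots,\lambda'_n$ differ
from those of~$\mu_n$ by at most~$\varepsilon_n$ lies within distance~$1/n$ of~$\mu_n$.
\end{itemize}
Otherwise, weak compactness would give a measure~$\tau\ne\mu_n$ with the same moments of
orders~$\lambda'_0,\dots,\lambda'_{n-1}$ and with~$s_{\lambda'_n}(\tau)\le s_{\lambda'_n}(\mu_n)$.
Take a nonzero combination~$p$ of~$x^{\lambda'_0},\dots,x^{\lambda'_n}$ with double zeros at the
positive atoms of~$\mu_n$, and with no constant term if~$n$ is odd. By Descartes' rule, we may
assume that~$p$ has a positive coefficient at~$x^{\lambda'_n}$ and is positive
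on~$[0,\infty)\setminus\supp\mu_n$. Then~$\int p\,d\tau\le\int p\,d\mu_n=0$, so~$\tau$ is carried
by~$\supp\mu_n$. Its masses are fixed by the moments of
orders~$\lambda'_0,\dots,\lambda'_{\lfloor n/2\rfloor}$, whence~$\tau=\mu_n$. This proves~$(*)$.

Start with~$n=0$ or~$n=1$, taking for~$\nu_n$ the Lebesgue measure on~$[1,2]$, and
put~$\lambda_{-1}=-1$. To pass from~$n$ to~$n+2$, choose~$\kappa\in(\lambda_{n-1},\lambda_n)$,
with~$\kappa>\lambda'_n$ if~$n$ is marked. Let~$\mu_{n+2}$ be~$\mu_n$ with the
mass~$y^{-\kappa}$ added at a large point~$y$. To~$\nu_n$ add the mass~$M$ at the point~$Y$,
where
\[
MY^{\lambda_j}=y^{\lambda_j-\kappa}+s_{\lambda_j}(\mu_n)-s_{\lambda_j}(\nu_n)
\qquad\text{for }j=n,\ n+1 .
\]
Since~$\kappa<\lambda_n$, this system is solvable for large~$y$, with~$Y\sim y$
and~$M\sim y^{-\kappa}$ as~$y\to\infty$. The moments of orders~$\lambda_n$ and~$\lambda_{n+1}$
now agree. The moments of both new atoms of all orders below~$\kappa$ tend to zero, so the
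discrepancy in the orders~$\lambda_0,\dots,\lambda_{n-1}$ tends to zero too. The Gram matrix
of~$x^{\lambda_0},\dots,x^{\lambda_{n+1}}$ on~$[1,2]$ is invertible. We can therefore make all
the~$n+2$ moments agree by adding to~$w_n$ a combination of these powers that tends uniformly to
zero. This defines~$\nu_{n+2}$. Take~$y$ so large that
\begin{itemize}
\item $|w_{n+2}-w_n|\le2^{-n-2}$;
\item the moments of orders~$\lambda_0,\dots,\lambda_{n-1}$ of both new atoms are at
most~$2^{-n}$;
\item $y^{\lambda'_k-\kappa}\le2^{-n-1}\varepsilon_k$ for all marked~$k\le n$, and~$y\ge1$.
\end{itemize}
The last condition can be met, because~$\lambda'_k<\kappa$ for these~$k$.

By the first two conditions,~$w_n\ge\frac12$ for all~$n$, and the measures~$\mu_n$ and~$\nu_n$
converge, together with their $\Lambda$-moments, to some~$\mu,\nu\in\mathcal M$. The limits have
the same $\Lambda$-moments, and only~$\mu$ is discrete. So~$\mu\in\Indet_\Lambda$. By the third
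condition and~$(*)$, every measure in~$V_{\Lambda'}(\mu)$ lies within distance~$1/k$ of~$\mu_k$
for all marked~$k$. It must therefore equal~$\mu$, that is,~$\mu\in\Det_{\Lambda'}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:rigid}]
Let~$\Lambda$ and~$\Lambda'$ enumerate the nonnegative integers outside~$A$ and~$A'$, and
let~$\mu$ be a measure with the moments~$\ms$. If~$\mu\in\Det_\Lambda$, then~$\ms$ is rigid
on~$A$. If~$\mu\in\Indet_\Lambda$, then~$\ms$ is not rigid on~$A$ by Theorem~\ref{th:alt}(d),
which also gives~(i).

The inequality~$N_A(t)\le N_{A'}(t)$ holds for all large~$t$ exactly
when~$\lambda_n\le\lambda'_n$ for all large~$n$. So~(ii) follows from Theorem~\ref{th:comp}.

For~(iii), note that~$(s_{\theta n}(\mu))_{n=0}^\infty\in\Det_S$ means exactly that~$\mu$ is
determined by its moments of orders~$\theta n$. If the upper density of~$A$ is less
than~$\delta(\ms)$, then~$\limsup\lambda_n/n<\theta_*$. Hence~$\lambda_n\le\theta n$ for
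large~$n$, with some~$\theta$ for which those moments determine~$\mu$. If the lower density
of~$A$ exceeds~$\delta(\ms)$, then~$\lambda_n\ge\theta n$ for large~$n$, with
some~$\theta>\theta_*$. In both cases Theorem~\ref{th:comp} gives the assertion.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:lattice}]
The sequence~$\ms$ is determinate by Carleman's condition. Let~$\theta>2$
and~$a=\pi\cot(\pi/\theta)$, and let~$\mu_\theta$ have the masses~$\alpha_j$ at the
points~$x_j=j^\theta$. It suffices to show that the Stieltjes problem for~$\mu_\theta$ is
indeterminate when~$c<2a$ and determinate when~$c>2a$. Indeed, this
gives~$1/\theta_*=\pi^{-1}\arctan(2\pi/c)$. Thresholds of this kind for polynomial approximation
on discrete sets are known from the work of Borichev and Sodin~\cite{BS}; we include a short
argument.

The function~$W(z)=\prod_{j\ge1}(1-z/x_j)$ has order~$1/\theta<\frac12$. The standard
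asymptotics of canonical products with regular zeros~\cite[Ch.~II]{Le} give
\[
\log|W'(x_j)|=(a+o(1))j,\qquad \log|W(x+i)|\le(a+o(1))x^{1/\theta}\quad(x\to+\infty).
\]
They also show that~$|W|$ grows faster than any power on the circles~$|z|=(j+\frac12)^\theta$.
Hence~$\sum_{j\ge1}x_j^n/W'(x_j)=0$ for all~$n\ge0$ by the residue theorem.

Let~$c<2a$. We may assume that~$\alpha_0=0$, since adding an atom preserves indeterminacy. The
function~$x_j\mapsto1/(\alpha_jW'(x_j))$ belongs to~$L_2(\mu_\theta)$ and is orthogonal to the
polynomials. So the Hamburger problem for~$\mu_\theta$ is indeterminate by M.~Riesz's
theorem~\cite[Ch.~2]{Ak}. As~$\mu_\theta$ has no atom at the origin, the Stieltjes problem is
indeterminate too; see~\cite{Ch} or~\cite[\S2]{Dy}.

Let~$c>2a$, and choose~$a<b<b'<c/2$. Suppose that~$\mu_\theta$ is indeterminate. By M.~Riesz's
theorem the polynomials are not dense in~$L_2((1+x^2)\,d\mu_\theta)$. Multiplying an annihilating
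measure by~$x$, we obtain a nonzero sequence~$f_j=O(e^{-b'j})$, $j\ge1$,
with~$\sum f_jx_j^n=0$ for all~$n\ge0$. Therefore, for~$z=x+i$
and~$n=\lfloor bx^{1/\theta}/\theta\rfloor$,
\[
\Big|\sum_j\frac{f_j}{z-x_j}\Big|=\Big|\sum_j\frac{f_j\,(x_j/z)^n}{z-x_j}\Big|
\le C\max_{u>0}e^{-bu}\Big(\frac{u^\theta}x\Big)^n\le Ce^{-\theta n}
\le Ce^{\theta}e^{-bx^{1/\theta}} .
\]
So the nonzero entire function~$W(z)\sum_jf_j/(z-x_j)$, whose order is less than~$\frac12$,
tends to zero along a ray. This contradicts the Phragm\'en--Lindel\"of principle.
\end{proof}

\end{document}
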